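\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,parskip,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\de}{\operatorname{d}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\tmeet}{t_{\rm meet}}
\newcommand{\tcons}{\tau_{\rm cons}}
\newcommand{\pmax}{\pi_{\max}}

\title{The Sood--Redner Law for the Voter Model\\ on Scale-Free Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sood and Redner predicted that the voter model on a network of $N$ vertices reaches consensus in mean time proportional to $N\langle \de\rangle^2/\langle \de^2\rangle$, where $\langle \de^k\rangle$ is the $k$th moment of the degrees. We prove this law in exact asymptotic form on four standard scale-free networks: the configuration model and the Norros--Reittu graph throughout their supercritical phases, preferential attachment graphs including that of Barab\'asi and Albert, and the hyperbolic random graph. The prediction has to be corrected by a constant factor, which we identify. When the degrees have infinite variance, the factor comes from the return probability of a random walk to a vertex of infinite degree.

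On this time scale the opinion density converges to the Wright--Fisher diffusion, and the consensus time converges in law and in mean to its absorption time. Our main tool is an inequality, valid on every graph, which expresses the meeting time of two walks by a local quantity, with an error controlled by the return probabilities of a single walk.
\end{abstract}

\section{Introduction}

In the classical voter model each vertex of a graph copies a random neighbour at rate one. On a finite connected graph this ends in consensus, and the basic question is how long that takes. On a scale-free network the answer depends strongly on a few vertices of large degree, which are copied far more often than the rest.

\begin{definition}[Voter model]
Let $G$ be a finite multigraph with $A_{xy}$ edges between $x\ne y$, let $A_{xx}$ be twice the number of loops at $x$, and put $\de(x)=\sum_yA_{xy}$. Each vertex $x$ holds an opinion $\eta_t(x)\in\{0,1\}$, and adopts the opinion of $y$ at rate $P(x,y)=A_{xy}/\de(x)$. The initial opinions are independent Bernoulli$(u)$ variables, with $u\in(0,1)$. The \emph{consensus time} $\tcons$ is the first time at which every component is unanimous.
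\end{definition}

Traced backwards in time, opinions follow coalescing random walks with jump rates $P(x,y)$. Write $\vol(S)=\sum_{x\in S}\de(x)$. On a connected graph the walk has stationary law $\pi(x)=\de(x)/\vol(G)$, transition probabilities $p_t(x,y)$ and relaxation time $\trel$. We write $\tmeet$ for the mean meeting time of two independent walks started from $\pi$.

By a mean-field calculation over degree classes, Sood and Redner \cite{SR05,SAR08} arrived at
\begin{equation}\label{eq_SR}
\E\tcons\approx H(u)\,N\frac{\langle \de\rangle^2}{\langle \de^2\rangle},
\qquad H(u)=-u\log u-(1-u)\log(1-u),
\end{equation}
where $\langle \de^k\rangle=N^{-1}\sum_v\de(v)^k$. For a power law with exponent $\tau=1+1/\gamma$, this is of order $N$, $N/\log N$ or $N^{2-2\gamma}$ according as $\tau>3$, $\tau=3$ or $2<\tau<3$. Durrett \cite{Dur10} used the Poisson clumping heuristic to predict that the true meeting rate is the mean-field rate multiplied by a local escape probability. We prove these predictions on the following networks.

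\begin{definition}[The networks $G_N$]\label{def_networks}\
\begin{enumerate}
\item[(CM)] \emph{Configuration model.} Give vertex $v\in[N]$ a possibly random number $d_v$ of half-edges, with even total, and pair the half-edges uniformly. We take either this multigraph or its \emph{erased} version, in which loops are deleted and parallel edges merged. We assume that, in probability,
\begin{itemize}
\item the empirical law of the $d_v$ converges to a law $D$ with $\E[D(D-2)]\in(0,\infty]$;
\item $N^{-1}\sum_v d_v^{1+\epsilon}$ is bounded for some $\epsilon>0$;
\item $N^{-1}\sum_v d_v^2$ converges to a constant $\mu\in(0,\infty]$.
\end{itemize}
\item[(NR)] \emph{Simplified Norros--Reittu graph.} For $\gamma\in[0,1)$ and $\beta>0$ with $\beta+2\gamma>1$, join distinct $i,j\in[N]$ independently with probability $1-\exp(-\beta N^{2\gamma-1}i^{-\gamma}j^{-\gamma})$. This is the network of \cite{Fer22}. It is an erased (CM), as we check in Section \ref{sec_voter}.
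\item[(PA)] \emph{Preferential attachment.} Fix an integer $m\ge2$ and $\delta>-m$, and put $\gamma=m/(2m+\delta)$. Join vertices $1$ and $2$ by $m$ edges. Each vertex $n=3,\dots,N$ then sends $m$ edges, one after another, to $[n-1]$, choosing each endpoint with probability proportional to its current degree plus $\delta$. The Barab\'asi--Albert graph is the case $\delta=0$.
\item[(HG)] \emph{Hyperbolic graph.} Fix $\gamma\in(\frac12,1)$ and $\beta>0$, and put $R=2\log(N/\beta)$. The vertices form a Poisson process of total mass $N$ in the hyperbolic disc of radius $R$, with uniform angles and radial density proportional to $\sinh(r/(2\gamma))$. Two vertices are joined when their distance is at most $R$.
\end{enumerate}
We write $\sC$ for the largest component. In (PA) we set $\mu=\E D^2$, where $D$ is the limiting degree law, and in (HG) we set $\mu=\infty$.
\end{definition}

On undirected scale-free networks, the rigorous results we know of concern the order of magnitude. Cooper, Els\"asser, Ono and Radzik \cite{CEOR13} proved the upper bound $O(\trel(\log^4N+N\langle \de\rangle^2/\langle \de^2\rangle))$. This gives the order in \eqref{eq_SR} on expanders, such as (CM) with minimum degree three. Fernley \cite{Fer22} found the consensus times of a symmetrised family of voter models on (NR) up to powers of $\log N$. He noted that the limit shape is Kingman's coalescent on the scale $\tmeet$, and that the missing step is to determine this scale. Recently Koval, Peres and Trapman \cite{KPT26} found the order on the Erd\H{o}s--R\'enyi giant, and Fernley and Hirsch \cite{FH26} found it on (HG), also for degree-dependent update rates.

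Exact asymptotics are known on tori \cite{Cox89}, on random regular graphs \cite{CFR09}, on bounded-degree configuration models with unit rates on the edges \cite{HLYZ22}, and on directed configuration models \cite{ACHQ24} (see \cite{ACGH25} for heavy tails). Under mixing conditions, \cite{Oli13,CCC16} give limit laws in terms of $\tmeet$, but leave $\tmeet$ itself undetermined.

\subsection{Main results}

Define
\[
T_N=\frac{\vol(\sC)^2}{\sum_{v\in G_N}\de(v)^2},
\]
which equals $N\langle \de\rangle^2/\langle \de^2\rangle$ when $G_N$ is connected.

\begin{theorem}\label{thm_main}
Let $G_N$ be any network of Definition \ref{def_networks}, and let $\alpha$ be the constant of Definition \ref{def_alpha}. Then $\alpha\in(0,1)$ and, in probability,
\[
\frac{\tmeet(\sC)}{T_N}\to\frac1{2\alpha},
\qquad
\frac{\E(\tcons\mid G_N)}{T_N}\to\frac{H(u)}{\alpha}.
\]
Moreover, if time is measured in units of $T_N/(2\alpha)$, the following conditional laws given $G_N$ converge weakly in probability.
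\begin{enumerate}
\item[(a)] The density $\sum_{x\in\sC}\pi(x)\eta_t(x)$ converges in Skorokhod space to the Wright--Fisher diffusion ${\rm d}F_t=\sqrt{F_t(1-F_t)}\,{\rm d}B_t$ with $F_0=u$.
\item[(b)] $\tcons$ converges to the time at which $F$ hits $\{0,1\}$.
\item[(c)] The consensus time from all-distinct opinions converges, together with its mean, to $\sum_{i\ge2}E_i/\binom i2$, where the $E_i$ are independent standard exponentials.
\end{enumerate}
\end{theorem}

So on a connected network \eqref{eq_SR} is correct up to the factor $1/\alpha$, which always exceeds one. The scale $T_N$ is easily evaluated.

\begin{corollary}\label{cor_explicit}
On (NR), in probability,
\[
\E(\tcons\mid G_N)\sim\frac{H(u)(1-q^2)^2}{\alpha(1-\gamma)^2}\times
\begin{cases}
\frac{\beta(1-2\gamma)}{1+\beta-2\gamma}\,N,&\gamma<\frac12,\\[2pt]
N/\log N,&\gamma=\frac12,\\[2pt]
N^{2-2\gamma}/\zeta(2\gamma),&\gamma>\frac12,
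\end{cases}
\]
where $\zeta$ is Riemann's function and $q$ is the least solution in $[0,1]$ of
\[
q=\int_0^1(1-\gamma)x^{-\gamma}\exp\Big(-\frac{\beta(1-q)}{1-\gamma}x^{-\gamma}\Big){\rm d}x.
\]
On the Barab\'asi--Albert graph, in probability,
\[
\E(\tcons\mid G_N)\sim\frac{H(u)}{\alpha}\cdot\frac{4m}{m+1}\cdot\frac N{\log N}.
\]
On (PA) and (HG) with $\gamma>\frac12$, the scale $T_N$ is of order $N^{2-2\gamma}$ in probability.
\end{corollary}

We now describe $\alpha$. For a vertex $x$, start one walk at $x$ and an independent walk at the far end of a uniform half-edge of $x$. Let $a_x(t)$ be the probability that they have not met by time $t\le\infty$.

For (CM) and (PA), let $o$ be the root of the local limit, so that $o$ has degree $D$. For (CM) this limit is the unimodular Galton--Watson tree. For (PA) it is the P\'olya point tree \cite{BBCS14}. Its vertices carry ages in $(0,1]$, the limits of $v/N$, and its root has a uniform age and $m$ older neighbours. When $\mu=\infty$ the local limit is not enough, because the walks meet at hubs that it does not see.

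\begin{definition}[The constant $\alpha$]\label{def_alpha}
The \emph{branch} of a network is the following random graph. It has a distinguished vertex $\partial$, representing a hub, and a distinguished neighbour of $\partial$ called the entry.
\begin{enumerate}
\item[(CM)] The entry is the root of a Galton--Watson tree whose offspring law is the size-biased version of $D$ minus one. It is joined to $\partial$ by one edge.
\item[(PA)] The entry is the root of the P\'olya point tree, reweighted so that its age has density $\gamma x^{\gamma-1}$. One of its $m$ edges to older vertices, chosen uniformly, is redirected to $\partial$.
\item[(HG)] Take a Poisson process on $\mathbb R\times[1,\infty)$ with intensity $\frac{\beta}{\pi\gamma}w^{-1-1/\gamma}\,{\rm d}x\,{\rm d}w$, and add the entry $(0,W)$, where $\p(W>w)=w^{1-1/\gamma}$. Join $(x,w)$ to $(x',w')$ if $|x-x'|\le ww'$. Join $(x,w)$ to $\partial$ if $w\ge W_0$, where given $W$ the threshold $W_0$ is uniform on $[0,W]$.
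\end{enumerate}
Let $\sigma\in(0,\infty]$ be the time for a walk from the entry to hit $\partial$, with its law averaged over the branch. Consider the renewal process that alternates standard exponential periods \emph{at home} with periods \emph{away} distributed as $\sigma$. Let $p_\partial(t)$ be the probability that it is at home at time $t$, having started there. Put
\[
\alpha_\partial=\Big(2\int_0^\infty p_\partial(t)^2\,{\rm d}t\Big)^{-1},
\qquad
\alpha=\begin{cases}
\alpha_\partial,&\mu=\infty,\\
\alpha_\partial+\mu^{-1}\E\big[D^2(a_o(\infty)-\alpha_\partial)\big],&\mu<\infty.
\end{cases}
\]
\end{definition}

In the usual finite-variance case $\mu=\E D^2$, this reads $\alpha=\E[D^2a_o(\infty)]/\E D^2$.

Most of our networks have no spectral gap, so we must exclude meetings at the times between order one and $\trel$. Our second theorem does this on an arbitrary connected graph. Put
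\[
\pmax=\max_x\pi(x),\quad \pi_2=\sum_x\pi(x)^2,\quad \nu(x)=\frac{\pi(x)^2}{\pi_2},\quad a(t)=\sum_x\nu(x)a_x(t),
\]
and measure the late returns of one walk by
\[
\Gamma_x(K)=\int_K^\infty\big(p_t(x,x)-\pi(x)\big){\rm d}t,\qquad \Gamma(K)=\sum_x\nu(x)\min\{1,\Gamma_x(K)\}.
\]
Let $e(S:S^c)$ count the edges leaving $S$. The \emph{anchored Cheeger constant} $\Phi_x$ is the minimum of $e(S:S^c)/\vol(S)$ over connected sets $S\ni x$ with $\pi(S)\le\frac12$.

\begin{theorem}\label{thm_local}
There is an absolute constant $C$ with the following property. Take any finite connected multigraph and any $1\le K\le(2\pmax)^{-1/2}$, and put $\Lambda=1/(2\pi_2\tmeet)$ and $\varepsilon=(\trel\pmax)^{1/2}$. Then
\[
|\Lambda-a(K)|\le2\Gamma(K)+C\varepsilon
\qquad\text{and}\qquad
\Lambda\ge\frac{1-\Gamma(K)}{2K+6}-C\varepsilon.
\]
Moreover $\min\{1,\Gamma_x(K)\}\le C\Phi_x^{-3}(K^{-1/2}+\varepsilon)$ for every $x$.
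\end{theorem}

Thus if $\trel\pmax\to0$ and the graph expands around a $\nu$-typical vertex, the meeting time has the Sood--Redner order and its constant is determined locally. Traps elsewhere do no harm. This covers (CM), (NR) and (PA). On (HG) we use two lemmas from the same proof, together with the fact that the return probabilities at the largest hubs are square integrable.

\begin{remark}[Scope]
We treat the rate-one model on networks of finite mean degree. The predictions of \cite{SR05} for $\tau\le2$ are not addressed, and neither are the degree-dependent rates of \cite{Fer22,FH26}. The constant $\alpha$ does not in general have a closed form that we know of.
\end{remark}

Throughout, $c$ and $C$ are positive constants that may change from line to line, and ``whp'' means with probability tending to one.

\section{Geometry of the Networks}

In (CM) we condition on the degrees and treat them as deterministic. This is harmless, since a limit that holds for every admissible degree sequence holds uniformly over sequences obeying the same bounds. H\"older's inequality gives
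\begin{equation}\label{eq_holder}
\sum_{v\in S}d_v\le C|S|^{\epsilon/(1+\epsilon)}N^{1/(1+\epsilon)}\qquad\text{for all }S\subset[N].
\end{equation}

\subsection{Cuts}

Counting connected sets with small boundary is the method of \cite{FR08,BKW14}, and mixing for simple graphs with given degrees is studied in \cite{ARY26}. We need a version that is anchored at each vertex and survives erasure.

\begin{lemma}\label{lem_cm}
In (CM), erased or not, there are random variables $s_v$ with $\p(s_v\ge k)\le Ce^{-ck}$ such that whp
\begin{enumerate}
\item[(i)] every $v\notin\sC$ lies in a component with at most $s_v$ edges;
\item[(ii)] every $v\in\sC$ has $\Phi_v\ge c/(1+s_v)$ in $\sC$.
\end{enumerate}
In particular, whp $\max_vs_v=O(\log N)$ and $\trel(\sC)=O(\log^2N)$.
\end{lemma}

\begin{proof}
We begin with the multigraph. For a connected set $S$, let $k(S)$ be the number of edges meeting $S$ and let $b(S)=e(S:S^c)$. Then $k(S)\le\vol(S)\le2k(S)$. Let $n_j$ be the number of vertices of degree $j$. Since $\E D^2>2\E D$, we can fix $M$ and $c_0,c_1>0$ such that, for large $N$,
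\begin{equation}\label{eq_drift}
\sum_{j\le M}\frac{j^2(n_j-c_1N)}{\sum_vd_v}\ge2+c_0.
\end{equation}

\emph{Small sets.} Fix $v$, an integer $k\le c_1N$ and a set $B\subset[k]$, and explore as follows. Admit $v$ and declare its half-edges active. At step $i$, reveal the partner of the first active half-edge and retire both. If $i\notin B$ and the partner's vertex has not been admitted, admit it and activate its unpaired half-edges.

Suppose that $S\ni v$ is connected and $k(S)=k$. Taking $B$ to be the steps that lead out of $S$, we find a set $B$ of size $b(S)$ for which the exploration runs out of active half-edges exactly at step $k$.

Let $X_i=j$ if step $i$ reaches a previously unseen vertex of degree $j\le M$, and $X_i=0$ otherwise. After the exploration ends, set $X_i=M$. At most $i$ vertices are seen before step $i$, so by \eqref{eq_drift} the conditional mean of $X_i$ is at least $2+c_0$. The number of active half-edges changes by at least $X_i\1_{i\notin B}-2$. Ending at step $k$ therefore forces $\sum_{i\le k}X_i\le2k+M|B|$. If $|B|\le c_2k$ with $c_2\le c_0/(2M)$, the Azuma--Hoeffding inequality bounds the probability of this by $\exp(-c_0^2k/(2M^2))$. There are at most $e^{H(c_2)k}$ such sets $B$, so for $c_2$ small the union bound gives $e^{-ck}$.

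Call a connected set $S$ \emph{poor} if $k(S)\le c_1N$ and $b(S)\le c_2k(S)$. Let $s_v$ be the largest $k(S)$ over poor sets $S\ni v$, or $0$ if there are none. We have proved the tail bound for $s_v$.

\emph{Large sets.} We use \cite[Theorem 2]{BR15}, which gives a constant $\rho>0$ with the following property. For each $\kappa>0$ there is $c_3>0$ such that, for every degree sequence with $\sum_jj|n_j/N-\p(D=j)|<c_3$ and $N>1/c_3$, outside probability $2e^{-c_3N}$ the largest component has $(\rho\pm\kappa)N$ vertices and the second largest has at most $\kappa N$. By \eqref{eq_holder}, whp every component other than $\sC$ has volume $o(N)$ and so is poor. This proves (i).

Let $S\subset\sC$ have $k(S)>c_1N$ and $\vol(S)\le\frac23\vol(\sC)$. By \eqref{eq_holder}, both $S$ and $\sC\setminus S$ have at least $2\kappa N$ vertices, for some fixed $\kappa>0$. So whp, for every such $S$, deleting the edges leaving $S$ leaves no component with $(\rho-\kappa)N$ vertices.

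Now fix a set $F$ of at most $2c_4N$ half-edges. Given that $F$ is paired within itself, the remaining edges form a configuration model. If $c_4$ is small, its degrees satisfy the hypothesis above, again by \eqref{eq_holder}. It therefore lacks a component with $(\rho-\kappa)N$ vertices with probability at most $2e^{-c_3N}$. For $c_4$ small there are at most $e^{c_3N/2}$ sets $F$. Hence whp every such $S$ has $b(S)\ge c_4N$.

A poor proper subset of $\sC$ containing $v$ has $b(S)\ge1$ and $\vol(S)\le2s_v$. Combining the cases, whp
\begin{equation}\label{eq_anchor}
b(S)\ge\frac{c\vol(S)}{1+s_v}\quad\text{whenever $v\in S\subset\sC$, $S$ is connected and $\vol(S)\le\tfrac23\vol(\sC)$.}
\end{equation}

\emph{Erasure.} Erasing does not change which sets are connected. By Lemma \ref{lem_erase}, whp it removes volume $o(N)$ in total, and at most $C+N^{-c}d_w$ half-edges at each vertex $w$. So a set carrying at most half the erased volume of $\sC$ is covered by \eqref{eq_anchor}, and its erased boundary $b'(S)$ satisfies $b(S)\le(1+C)b'(S)+N^{-c}\vol(S)$. As $\max_vs_v=O(\log N)$ whp, (ii) follows for the erased graph too.

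Finally, the ordinary Cheeger constant is attained on a connected set and so equals $\min_v\Phi_v$. Cheeger's inequality gives $\trel\le2/\min_v\Phi_v^2$.
\end{proof}

For $\delta=0$ the next lemma is essentially the theorem of Mihail, Papadimitriou and Saberi \cite{MPS06}, and the proof follows their plan.

\begin{lemma}\label{lem_pa}
In (PA), whp $\min_v\Phi_v\ge c$, and hence $\trel=O(1)$.
\end{lemma}

\begin{proof}
Since $\vol(S)\le2m|S|+e(S:S^c)$, it is enough to show that $e(S:S^c)\ge c|S|$ whenever $k=|S|\le N/2$. The graph is connected, so we may assume $k\ge6m+6$.

Label each edge by its sender and its rank among the sender's edges. Fix $S$ and a set $B$ of $b\le ck$ labels. We bound the probability that $B$ is exactly the set of edges between $S$ and $S^c$. Put $\theta=2m+\delta>m$, and let $i_n$ be the number of vertices of $[n-1]$ on the same side as $n$.

Suppose the edges placed so far agree with $B$. While $n\ge4$ sends its edges, the vertices of $[n-1]$ have total attachment weight at least $\theta(n-1)-2m\ge\theta(n-3)$. Those on the side of $n$ have weight at most $\theta i_n+m+b\le\theta(i_n+b+1)$. So each edge of $n$ stays on its own side with probability at most $r_n=(i_n+b+1)/(n-3)$. For edges in $B$ we use $1\le r_nN/(b+1)$. The probability in question is therefore at most $(N/(b+1))^b\prod_{n\ge4}r_n^m$, and
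\[
\prod_{n=4}^Nr_n\le\frac{(k+b)!\,(N-k+b)!}{(b!)^2(N-3)!}\le N^3\binom Nk^{-1}\binom{N+b}{b}^2 .
\]
Each of $\binom{mN}b$, $\binom{N+b}b$ and $(N/(b+1))^b$ is at most $(emN/(ck))^{ck}$. As $m\ge2$, the sum over all $S$ of size $k$ and all $B$ is at most
\[
N^{3m+1}\Big(\frac Nk\Big)^{-k}\Big(\frac{emN}{ck}\Big)^{(2m+2)ck}\le N^{3m+1}\Big(\frac Nk\Big)^{-k/2}
\]
when $c$ is small. The sum of this over $6m+6\le k\le N/2$ is $O(1/N)$.
\end{proof}

\subsection{The view from a hub}

\begin{definition}
Let $h=h_N$ be a possibly random vertex. Choose $j$ half-edges of $h$ independently and uniformly, and take the balls of radius $r$ in $G_N-h$ around their far ends. Mark each vertex of these balls by its number of edges to $h$. We call $h$ a \emph{regular hub} if, for all $j$ and $r$, the balls are whp disjoint and converge jointly in law to the corresponding balls of $j$ independent branches.
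\end{definition}

Take two independent copies of the renewal process of Definition \ref{def_alpha}, one at home and one just leaving. Let $a_\partial(K)$ be the probability that they are never both at home during $[0,K]$.

\begin{lemma}\label{lem_hub}
We have $a_\partial(K)\downarrow\alpha_\partial$ as $K\to\infty$. If $h$ is a regular hub then, for fixed $K$ and $t$, we have $a_h(K)\to a_\partial(K)$ and $p_t(h,h)\to p_\partial(t)$ in probability.
\end{lemma}

\begin{proof}
Start both renewal processes at home. Each spell in which both are at home has mean length $\frac12$, and is the last one with probability $a_\partial(\infty)$. Hence $\int p_\partial^2=1/(2a_\partial(\infty))$.

The first two moments of $a_h(K)$ and $p_t(h,h)$ are probabilities for at most four independent walks on the same graph, run for a bounded time. The number of jumps they make is tight. Use the $i$th sampled half-edge for the $i$th departure from $h$. Then whp the excursions from $h$ lie in disjoint balls, and can be coupled with excursions into independent branches. So the first moments converge to the stated limits and the second moments to their squares.
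\end{proof}

For (CM) we use local convergence in probability to the unimodular Galton--Watson tree \cite[Chapter 4]{Hof24}. For (PA) we use local convergence in probability to the P\'olya point tree, with vertex $v$ marked by its age $v/N$, and the fact that $\p(D=k)\asymp k^{-1-1/\gamma}$ \cite{BBCS14,GHHR22}, \cite[Chapter 5]{Hof24}.

\begin{proposition}\label{prop_average}
In (CM) and (PA), for each fixed $K$,
\[
A_N(K):=\frac{\sum_v\de(v)^2a_v(K)}{\sum_v\de(v)^2}\to\alpha(K)\quad\text{in probability},
\]
where the constants $\alpha(K)$ tend to $\alpha$ as $K\to\infty$.
\end{proposition}

\begin{proof}
Define $\alpha(K)$ by the formula for $\alpha$, with $a_\partial(K)$ and $a_o(K)$ in place of $\alpha_\partial$ and $a_o(\infty)$. Then $\alpha(K)\to\alpha$ by dominated convergence. The quantity $a_v(K)$ is uniformly approximated by functions of a ball around $v$. So for each $M$, local convergence gives
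\begin{equation}\label{eq_bounded}
\frac1N\sum_{v:\de(v)\le M}\de(v)^2a_v(K)\to\E\big[D^2a_o(K);D\le M\big],
\end{equation}
and likewise without the factors $a(K)$.

{\bf Case 1:} (CM). Every deterministic $h$ with $d_h\to\infty$ is a regular hub. To see this, reveal the balls one half-edge at a time. By \eqref{eq_holder}, each of the first finitely many pairings whp reaches a new vertex other than $h$, and the degree of that vertex converges to the size-biased law. Erasure whp leaves these balls unchanged. By Lemma \ref{lem_erase} it also changes the choice of half-edges by $o(1)$ in total variation, and changes $\sum_v\de(v)^2$ by a vanishing proportion. Lemma \ref{lem_hub} now gives
\[
\lim_{M\to\infty}\limsup_{N\to\infty}\max_{v:d_v>M}\E|a_v(K)-a_\partial(K)|=0.
\]
Together with \eqref{eq_bounded} and $\langle\de^2\rangle\to\mu$, this proves the claim.

{\bf Case 2:} (PA) with $\gamma<\frac12$. By Lemma \ref{lem_urn}(i) the squared degrees are uniformly integrable, so the claim follows from \eqref{eq_bounded}.

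{\bf Case 3:} (PA) with $\gamma\ge\frac12$. We use the urn representation in the Appendix. Given the urn variables $\psi$, the edges have independent endpoints, and vertex $v$ has mean in-degree $\lambda_v$. Lemma \ref{lem_urn}(ii) provides a $\psi$-measurable set $\mathcal H$ of vertices, with $v=o(N)$ and $\lambda_v\to\infty$ uniformly on $\mathcal H$. It lets us replace the weights $\de(v)^2$ in $A_N(K)$ by $\lambda_v^2\1_{v\in\mathcal H}$. Given $\psi$, choose $h\in\mathcal H$ with probability proportional to $\lambda_h^2$, independently of the edges. By Lemma \ref{lem_hub} it suffices to show that $h$ is a regular hub.

Condition on $\psi$ and $h$. Sample edge labels $e_1,\dots,e_j$ independently, giving label $e$ probability $\p(e\text{ lands on }h\mid\psi)/\lambda_h$. Sample the graph independently of them, and then redirect $e_1,\dots,e_j$ to $h$. An outcome $(G,e_1,\dots,e_j)$ with distinct labels has probability $\p(G\mid\psi)\lambda_h^{-j}$. If instead we sample $G$ and choose $j$ uniform in-edges of $h$, the same outcome has probability $\p(G\mid\psi)Z^{-j}$, where $Z$ is the in-degree of $h$. Since $Z/\lambda_h\to1$ in probability and $h$ has at most $m$ out-edges, the redirected model is within $o(1)$ in total variation of the one we need.

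In the redirected model, $e_i$ is a uniform out-edge of a vertex $v_i$ whose law is proportional to $\1_{v>h}/S_{v-1}$. By \eqref{eq_S}, this law is within $o(1)$ in total variation of that of $\lceil Nx\rceil$, where $x$ has density $\gamma x^{\gamma-1}$. We may therefore take the $v_i$ independent of the unmodified graph. By marked local convergence, their balls of radius $r+1$ in that graph are whp disjoint, and converge jointly to balls in independent reweighted P\'olya point trees. All ages in the limit are positive, so whp the balls avoid $h$. Redirecting $e_1,\dots,e_j$ thus produces $j$ independent branches.
\end{proof}

\subsection{Flows in the hyperbolic graph}

We use three known facts about (HG). Whp $\sC$ has at least $cN$ vertices \cite{BFM15}, all other components have at most $\log^CN$ vertices \cite{KM19}, and by \cite{KM18}
\begin{equation}\label{eq_hgrel}
\trel(\sC)\le N^{1/\gamma-1}\log^CN.
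\end{equation}

Give the point with polar coordinates $(r,\vartheta)$ the \emph{weight} $w=e^{(R-r)/2}$ and the \emph{position} $x=\vartheta e^{R/2}/2$, on a circle of length $\pi N/\beta$. Whp no weight exceeds $N^\gamma\log N$, and we restrict the process accordingly. All radii then tend to infinity, so the intensity is uniformly $1+o(1)$ times that of Definition \ref{def_alpha}.

Two points at angle $\vartheta$ are adjacent when $\cosh(r-r')+2\sin^2(\vartheta/2)\sinh r\sinh r'\le\cosh R$. For points whose positions are at distance $z$, this says
\begin{equation}\label{eq_adj}
\frac N\beta\sin\Big(\frac{\beta z}N\Big)\le(1+o(1))\,ww',
\end{equation}
uniformly. In particular $z\le ww'/2$ is sufficient and $z\le2ww'$ is necessary. A point of weight $w$ therefore has a Poisson degree with mean of order $w$.

Fix a small $\chi>0$, and let $U_\chi$ be the set of vertices with weight in $[\chi N^\gamma,N^\gamma/\chi]$. The mean of $|U_\chi|$ is bounded in $N$. The largest weight is of order $N^\gamma$ in probability, and the vertices of weight below $\chi N^\gamma$ contribute at most $C\chi^{2-1/\gamma}N^{2\gamma}$ to $\E\sum_v\de(v)^2$. Whp $U_\chi\subset\sC$, and the other components contribute $o(N^{2\gamma})$ to $\sum_v\de(v)^2$. Also $\vol(\sC)$ is of order $N$ in probability. Hence, in probability,
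\begin{equation}\label{eq_hgscale}
T_N\sim1/\pi_2\asymp N^{2-2\gamma},\qquad \nu(\sC\setminus U_\chi)\to0\quad\text{as $N\to\infty$ and then $\chi\to0$.}
\end{equation}

Flows along a hierarchy of boxes were used in \cite{KSS24,FH26}. A hierarchy of bounded depth is enough here. The \emph{energy} of a flow is the sum over edges of its square.

\begin{lemma}\label{lem_hg}
There are $\xi\in(1/\gamma,2)$ and $\kappa\in(\frac12,1/\xi)$ with the following property. Add to the Poisson process a point $h$ with weight $w_h\in[\chi N^\gamma,N^\gamma/\chi]$. Then:
\begin{enumerate}
\item[(i)] $h$ is a regular hub;
\item[(ii)] there is $C=C(\chi)$ such that whp, for every $t\in[C,N^{\xi(1-\gamma)}]$, there is a set $B$ of at least $N^\gamma t^\kappa/C$ vertices and a unit flow from $h$ to the uniform measure on $B$ with energy at most $CN^{-\gamma}t^{1-1/\xi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
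Place $h$ at position $0$.

(i) The degree of $h$ is Poisson with diverging mean. By the Mecke formula, choosing $j$ uniform neighbours of $h$ is the same, up to $o(1)$ in total variation, as adding $j$ independent points $(x_i,W_i)$ drawn from the normalised intensity of its neighbourhood. By \eqref{eq_adj}, $(|x_i|/w_h,W_i)$ converges in law to $(W_0,W)$. The $x_i$ are at mutual distances of order $w_h$, so the processes seen from them converge to independent Poisson processes on $\mathbb R\times[1,\infty)$.

A point of bounded weight has a neighbour other than $h$ of weight above $M$ with probability $O(M^{1-1/\gamma})$. By induction on the radius, each ball therefore lies in a bounded box around $x_i$ with probability close to one. Inside such a box \eqref{eq_adj} converges to the rule $z\le ww'$, and a point of weight $w$ is adjacent to $h$ exactly when $w\ge(1+o(1))|x_i|/w_h$. This is the branch.

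(ii) Fix $\xi\in(1/\gamma,2)$ and $b\in(\xi-1,1)$, and choose $J$ so that $\kappa:=1/\xi-b^J>\frac12$. Let $y\le N^{1-\gamma}$ be a power of two that exceeds a large constant. For $0\le j\le J$, put $y_j=y^{b^j}$, and let $L_j$ be the largest power of two not exceeding $y_j^\xi$.

In the arc of length $\chi N^\gamma y$ centred at $h$, place $n=\lfloor\chi N^\gamma y/L_0\rfloor$ disjoint cells of length $L_0$. Note that $n\ge cN^\gamma y^{1-\xi}\ge cN^{2\gamma-1}$. Subdivide each cell of length $L_j$ into cells of length $L_{j+1}$. The \emph{box} of a level-$j$ cell $I$ is $I\times[y_j,2y_j]$. These boxes are disjoint.

Each box contains on average at least $cy_J^{\xi-1/\gamma}$ points, and at most $(J+1)y^\xi$ boxes lie over a level-$0$ cell. Call that cell \emph{full} if all of these boxes are occupied. For $y$ large, the cells are independently full with probability at least $\frac34$. So at least $n/2$ are full, outside probability $e^{-cn}$. Whp this holds for all $O(\log N)$ values of $y$.

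Pick one point from each box over each full cell. The level-$0$ points are adjacent to $h$. Since $L_j\le y_j^\xi\le y_jy_{j+1}/2$, each level-$j$ point is adjacent to the points picked in its level-$(j+1)$ subcells. This gives a tree rooted at $h$. Its set $B$ of leaves has size at least $nL_0/(2L_J)\ge cN^\gamma y^{\xi\kappa}$.

The unit flow along the tree to the uniform measure on $B$ sends at most $2/n$ through each edge, and a total of one through each of the $J+1$ levels. Its energy is at most $2(J+1)/n\le CN^{-\gamma}y^{\xi-1}$. Finally, take $y\in(t^{1/\xi}/2,t^{1/\xi}]$.
\end{proof}

\section{Markov Chains}

In this section $G$ is any finite connected multigraph and $V=\vol(G)$. We use that $\trel\ge\frac12$, and that $p_t(x,x)$ decreases to $\pi(x)$.

\subsection{Meeting times}

Let $\tau$ be the meeting time of two independent walks, and let $Q_t$ be the semigroup of the pair killed at $\tau$. It is self-adjoint in $L^2(\pi\otimes\pi)$. For $y\ne z$, let $b_x(y,z)$ be the rate at which the pair jumps from $(y,z)$ to $(x,x)$. By reversibility, every symmetric function $\varphi$ satisfies
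\begin{equation}\label{eq_flux}
\langle b_x,\varphi\rangle=2\pi(x)^2\sum_{y\ne x}P(x,y)\varphi(x,y).
\end{equation}
Taking $\varphi=Q_t1$ and summing over $x$ gives the identity of \cite[Corollary 3.4]{CCC16},
\begin{equation}\label{eq_kac}
-\frac{\rm d}{{\rm d}t}\p_{\pi\otimes\pi}(\tau>t)=2\pi_2\,a(t).
\end{equation}
In particular $\tmeet\ge(1-\pi_2)^2/(4\pi_2)$, so $\Lambda\le8$ when $\pmax\le\frac12$. The next lemma is a spectral argument in the manner of Aldous and Brown \cite{AB92}.

\begin{lemma}\label{lem_spectral}
If $\varepsilon_T:=\pi_2(\trel+T)\le\frac18$, then
\[
|\Lambda-a(T)|\le C\varepsilon_T+e^{-T/\trel},\qquad
\p_{\pi\otimes\pi}(\tau\le T)\le4\pi_2\trel+(2\Lambda+C\varepsilon_T)\pi_2T.
\]
\end{lemma}

\begin{proof}
Write $\p_{\pi\otimes\pi}(\tau>t)=\sum_ic_ie^{-\lambda_it}$, where $\lambda_1\le\lambda_2\le\cdots$ are the eigenvalues of the killed generator, $c_i\ge0$ and $\sum_ic_i=1-\pi_2$. The unkilled pair has spectral gap $1/\trel$, so eigenvalue interlacing gives $\lambda_2\ge1/\trel$. By \eqref{eq_kac} at $t=0$ we have $\sum_ic_i\lambda_i\le2\pi_2$. Hence
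\[
\sum_{i\ge2}c_i\le2\pi_2\trel,\qquad c_1\ge1-4\pi_2\trel,\qquad\lambda_1\le4\pi_2.
\]
It follows that $\lambda_1\tmeet=\sum_ic_i\lambda_1/\lambda_i=1+O(\varepsilon_T)$, that is, $\lambda_1/(2\pi_2)=\Lambda+O(\varepsilon_T)$. By \eqref{eq_kac} again,
\[
0\le a(T)-\frac{c_1\lambda_1}{2\pi_2}e^{-\lambda_1T}\le e^{-T/\trel},
\]
which proves the first claim. The second follows from $\p_{\pi\otimes\pi}(\tau\le T)\le1-c_1+\lambda_1T$.
\end{proof}

The key step is to bound the late meetings of two walks by the return probabilities of one, on a set of vertices that we are free to choose.

\begin{lemma}\label{lem_late}
For a vertex set $U$, put $I_U(t)=\sum_{x,z\in U}\nu(x)p_t(x,z)^2$. Then for $0\le K\le T$,
\begin{equation}\label{eq_late}
0\le a(K)-a(T)\le2\nu(U^c)+3\int_K^{T+2}I_U(t)\,{\rm d}t.
\end{equation}
Moreover,
\begin{equation}\label{eq_trace}
I_U(t)\le\sum_{x\in U}\nu(x)p_{2t}(x,x)
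\qquad\text{and}\qquad
I_U(t)\le|U|\max_{x\in U}p_t(x,x)^2.
\end{equation}
\end{lemma}

\begin{proof}
Draw $x$ from $\nu$ and $y$ from $P(x,\cdot)$, and start the pair at $(x,y)$. Then $a(K)-a(T)=\p(K<\tau\le T)$. The event $x\notin U$ has probability $\nu(U^c)$.

Let $k(x,z)$ be the probability, given $x$, that $\tau>0$ and the meeting takes place at $z$. By \eqref{eq_flux},
\[
2\pi(x)^2k(x,z)=\int_0^\infty\langle b_x,Q_tb_z\rangle\,{\rm d}t,
\]
which is symmetric in $x$ and $z$. So $\sum_x\nu(x)k(x,z)\le\nu(z)$, and a meeting in $U^c$ also has probability at most $\nu(U^c)$.

Let $\varrho$ be the probability that $x\in U$ and the walks first meet in $U$, at a time in $(K,T]$. Start two walks at $(x,x)$ instead. Their first step comes after an exponential time of rate $2$, and produces the pair $(x,y)$ up to order. After their next meeting they stay put for at least another such time. Requiring the first of these times to be at most one, and truncating the second at one, we obtain
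\[
\int_K^{T+2}I_U(t)\,{\rm d}t\ge(1-e^{-2})\cdot\varrho\cdot\frac{1-e^{-2}}2\ge\frac\varrho3.
\]
This proves \eqref{eq_late}.

By reversibility, $\pi(x)^2p_t(x,z)^2=\pi(x)\pi(z)p_t(x,z)p_t(z,x)$. For the first bound in \eqref{eq_trace}, use $2\pi(x)\pi(z)\le\pi(x)^2+\pi(z)^2$ and $\sum_zp_t(x,z)p_t(z,x)=p_{2t}(x,x)$. For the second, use $p_t(x,z)p_t(z,x)\le p_t(x,x)p_t(z,z)$, which holds because $p_t$ is positive definite, together with $\pi(U)^2\le|U|\pi_2$.
\end{proof}

\subsection{Return probabilities}

The argument for (b) below is the level-set method for bounding Green functions by isoperimetry, as in \cite{LMS08}.

\begin{lemma}\label{lem_return}\
\begin{enumerate}
\item[(a)] If there is a unit flow of energy $\mathcal E$ from $x$ to the uniform measure on a set $B$, then $p_t(x,x)\le2\de(x)(\mathcal E/t+2/|B|)$ for all $t>0$.
\item[(b)] If $\pi(x)\le\frac12$, $K\ge1$ and $\varepsilon=(\trel\pmax)^{1/2}\le1$, then $\Gamma_x(K)\le C\Phi_x^{-3}(K^{-1/2}+\varepsilon)$.
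\end{enumerate}
\end{lemma}

\begin{proof}
For $T>0$, let $g(y)=\de(y)^{-1}\int_0^\infty e^{-s/T}p_s(x,y)\,{\rm d}s$. Then $g>0$, $\sum_y\de(y)g(y)=T$, and
\begin{equation}\label{eq_resolvent}
\sum_zA_{yz}(g(y)-g(z))+\frac{\de(y)g(y)}T=\1_{y=x}.
\end{equation}

(a) Take $T=t$. Multiplying \eqref{eq_resolvent} by $g(y)$ and summing shows that the Dirichlet energy of $g$ is at most $g(x)$. The mean of $g$ on $B$ is at most $t/|B|$. By Cauchy--Schwarz, $g(x)$ exceeds this mean by at most $(\mathcal Eg(x))^{1/2}$. So $g(x)\le\mathcal E+2t/|B|$. On the other hand $\de(x)g(x)\ge tp_t(x,x)/2$.

(b) Take $T=\trel$, and write $\phi=\Phi_x\le1$ and $g_*=2T/V$. For $\lambda\ge g_*$, let $S=\{g>\lambda\}$ and $v(\lambda)=\vol(S)$, so that $v(\lambda)\le V/2$. Suppose $S$ is not empty. Summing \eqref{eq_resolvent} over a connected component of $S$ gives a positive left side. Hence $S$ is connected and contains $x$, and the drops of $g$ across the $b\ge\phi v(\lambda)$ edges leaving $S$ sum to at most one. At least half of these edges have drop at most $2/b$, and therefore
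\[
v\Big(\lambda-\frac2{\phi v(\lambda)}\Big)\ge\Big(1+\frac\phi2\Big)v(\lambda).
\]
We can iterate this as long as the level stays above $g_*$. The total decrease in level is at most
\[
\frac2{\phi v(\lambda)}\sum_{i\ge0}\Big(1+\frac\phi2\Big)^{-i}\le\frac6{\phi^2v(\lambda)}.
\]
The iteration cannot continue forever, so $\lambda-g_*\le6/(\phi^2v(\lambda))$.

Put $f=(g-g_*)_+$. We have shown that $\vol\{f>\lambda\}\le6/(\phi^2\lambda)$. Every non-empty level set contains $x$, so also $\max f\le6/(\phi^2\de(x))$. Integrating,
\[
\sum_y\de(y)f(y)^2=\int_0^{\max f}2\lambda\vol\{f>\lambda\}\,{\rm d}\lambda\le\frac{72}{\phi^4\de(x)}.
\]

The function $p_s(x,x)-\pi(x)$ is a nonnegative combination of exponentials $e^{-\lambda s}$ with $\lambda\ge1/T$, and for these $1/\lambda\le2/(\lambda+1/T)$. Hence, for every $K\ge0$,
\begin{align*}
\Gamma_x(K)&\le2\int_0^\infty e^{-s/T}p_{K+s}(x,x)\,{\rm d}s=2\de(x)\sum_yp_K(x,y)g(y)\\
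&\le4T\pi(x)+17\phi^{-2}p_{2K}(x,x)^{1/2}.
\end{align*}
The last step uses $g\le g_*+f$, Cauchy--Schwarz, and $\sum_yp_K(x,y)^2/\de(y)=p_{2K}(x,x)/\de(x)$.

Taking $K=0$ gives $\Gamma_x(0)\le21\phi^{-2}$. By monotonicity, $p_{2K}(x,x)\le\pi(x)+\Gamma_x(0)/(2K)$. Substituting this and using $\pi(x)\le2\varepsilon^2$ proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_local}]
The last claim is Lemma \ref{lem_return}(b), and is trivial if $\varepsilon>1$. Since $\Lambda\le8$, for the other claims we may assume that $\varepsilon$ is small. Let $T=\trel/\varepsilon$. Then $T\ge K$, $T\pmax=\varepsilon$ and $\varepsilon_T\le2\varepsilon$. Lemma \ref{lem_spectral} gives $|\Lambda-a(T)|\le C\varepsilon$.

Let $U=\{x:\Gamma_x(K)\le1\}$. Lemma \ref{lem_late}, with the first bound in \eqref{eq_trace}, gives
\[
a(K)-a(T)\le2\nu(U^c)+\frac32\sum_{x\in U}\nu(x)\Gamma_x(K)+3(T+2)\pmax\le2\Gamma(K)+9\varepsilon.
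\]
This proves the first inequality.

For the second, let $J$ be the time in $[0,T]$ that two stationary walks spend together at vertices of $U$. Then $\E J=T\pi_2\nu(U)$. For $x\in U$ we have $\int_0^{2T}p_s(x,x)\,{\rm d}s\le K+1+2\varepsilon$, so
\[
\E J^2\le2T\pi_2\int_0^TI_U(t)\,{\rm d}t\le T\pi_2\nu(U)(K+3).
\]
Hence $\p_{\pi\otimes\pi}(\tau\le T)\ge(\E J)^2/\E J^2\ge T\pi_2\nu(U)/(K+3)$. Compare this with Lemma \ref{lem_spectral}, and use $\nu(U)\ge1-\Gamma(K)$.
\end{proof}

\subsection{From meeting to consensus}

Oliveira's theorem \cite{Oli13} on the full coalescence time needs $\pmax$ times the mixing time to be small. That is not available on (HG). Instead we combine the diffusion limit of \cite{CCC16} with a version of the argument of Kanade, Mallmann-Trenn and Sauerwald \cite{KMS23}.

\begin{proposition}\label{prop_kingman}
Consider a sequence of connected multigraphs with $\pmax\to0$ and $\trel\log^3V=o(\tmeet)$. In units of $\tmeet$, statements (a)--(c) of Theorem \ref{thm_main} hold, and $\E\tcons\sim2H(u)\tmeet$.
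\end{proposition}

\begin{proof}
Let $s=3\trel\log V$. Then $|p_s(x,y)/\pi(y)-1|\le Ve^{-s/\trel}=V^{-2}$ for all $x,y$, so the mixing time is $o(\tmeet)$. By \cite[Theorem 2.2]{CCC16}, this and $\pi_2\to0$ imply (a) for every $u\in[0,1]$.

Let $n_t$ be the number of coalescing walks at time $t\,\tmeet$, when one starts at each vertex. Let $n_t^k$ be the same count for $k$ walks started independently from $\pi$. Let $\mathcal K_t^k$ be the number of blocks in Kingman's coalescent started from $k$ blocks, and $\mathcal K_t=\lim_k\mathcal K^k_t$. By duality, the $k$th moment of the density is $\E u^{n_t^k}$, while $\E F_t^k=\E u^{\mathcal K_t^k}$. So (a) implies that $n_t^k\to\mathcal K_t^k$ in law.

\emph{A comparison.} As in \cite{Oli12}, suppressing some coalescences can only increase the number of walks. Indeed, consider independent walks, some of which are removed when they share a site with a survivor. Let each coalescing walk shadow a survivor at its own site, and switch to another when that survivor is removed. Coalescing walks at different sites shadow different survivors, so they move independently, as they should.

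\emph{Reduction to $k$ walks.} Let $p=\p_{\pi\otimes\pi}(\tau\le s)$. Markov's inequality and a union bound give $\lceil2\tmeet/s\rceil p\ge\frac12$, so $p\ge s/(6\tmeet)$.

For a stationary path $\omega$ on $[0,s]$, let $r(\omega)$ be the probability that an independent stationary walk meets it. Then $\E r=p$, and so $\p(r>2\sqrt p)\le\sqrt p/2$. Two independent paths thus both have $r>2\sqrt p$ with probability at most $p/4$. By symmetry, $\E[r;r\le2\sqrt p]\ge3p/8$. Therefore a stationary walk meets at least one of $j$ others with probability
\[
\E[1-(1-r)^j]\ge\tfrac12\E\min\{1,jr\}\ge c\min\{jp,\sqrt p\}.
\]

Given $j\ge2$ walks, let them move freely for time $s$. Their joint law is then at least $\frac12\pi^{\otimes j}$. During the next period of length $s$, protect $\lfloor j/2\rfloor$ of them, and remove any other walk that meets a protected one. By the comparison, in time $2s$ the coalescing system loses on average at least $g(j)=cj\min\{jp,\sqrt p\}$ walks.

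Put $\varphi(j)=\sum_{i=2}^j1/g(i\vee k)$. As $g$ is increasing, $\varphi$ of the number of walks drops on average by at least one in each block of length $2s$ that starts with more than $k$ walks. So, from any initial set, the mean time until at most $k$ walks remain is at most
\begin{equation}\label{eq_down}
2s\,\varphi(V)\le Cs\Big(\frac1{kp}+\frac{\log V}{\sqrt p}\Big)\le\Big(\frac Ck+o(1)\Big)\tmeet.
\end{equation}

\emph{Conclusion.} Fix $0<2t_0<t$. By \eqref{eq_down}, $n_{t_0}\le k$ outside probability $C/(kt_0)+o(1)$. After a further time $s$ of free motion, these walks are within $o(1)$ of independent stationary ones. Up to these errors, $n_t$ therefore lies stochastically between $n_t^k$ and $n_{t-2t_0}^k$. Letting first $V\to\infty$, then $k\to\infty$ and then $t_0\to0$ gives $n_t\to\mathcal K_t$ in law.

The event $n_t=1$ gives the limit law in (c). Duality also gives
\[
\p(\tcons\le t\,\tmeet)=\E[u^{n_t}+(1-u)^{n_t}]\to\E[u^{\mathcal K_t}+(1-u)^{\mathcal K_t}]=\p(F_t\in\{0,1\}),
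\]
which is (b). By \eqref{eq_down} with $k=1$ and the Markov property, both rescaled times have uniformly exponential tails, so their means converge. The mean absorption time of $F$ is $2H(u)$.
\end{proof}

\section{Voter Models on the Networks}\label{sec_voter}

We first check that (NR) is an erased (CM). Draw a Poisson number of edges with mean $\frac12\beta N^{2\gamma-1}(\sum_{j\le N}j^{-\gamma})^2$, and give each edge two independent endpoints with law proportional to $j^{-\gamma}$. Erasing this multigraph gives (NR), and given its degrees it is a configuration model.

The degree $d_i$ is a Poisson variable plus twice an independent one, with mean $w_i\sim\frac\beta{1-\gamma}(N/i)^\gamma$ uniformly in $i$. So $\E d_i^p\le C_pw_i^p$, and the $p$th empirical moment is bounded in probability when $p\gamma<1$. The empirical law converges to the mixed Poisson law with parameter $\frac\beta{1-\gamma}x^{-\gamma}$, where $x$ is uniform on $[0,1]$ \cite[Chapter 3]{Hof24}. Thus $\E[D(D-1)]/\E D=\beta/(1-2\gamma)_+>1$. Finally $\mu=\E D^2$, by uniform integrability if $\gamma<\frac12$ and by Fatou's lemma otherwise.

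\begin{proof}[Proof of Theorem \ref{thm_main}]
We have $\alpha<1$, because two adjacent walks meet with positive probability and $p_\partial(t)>e^{-t}$. All Markov chain quantities below refer to $\sC$. Put
\[
r_N=\frac{\sum_{v\in\sC}\de(v)^2}{\sum_v\de(v)^2},\qquad\text{so that}\qquad\frac{T_N}{2\tmeet}=r_N\Lambda.
\]
We first show that $r_N\Lambda\to\alpha$ in probability, and that $\alpha>0$.

{\bf Case 1:} (CM) and (PA). By Lemmas \ref{lem_cm} and \ref{lem_pa}, whp $\trel=O(\log^2N)$. By \eqref{eq_holder} and Lemma \ref{lem_urn}(i), whp $\pmax\le N^{-c}$. So $\varepsilon\to0$ in Theorem \ref{thm_local}.

In (PA) the graph is connected and $\min_v\Phi_v\ge c$ whp. In (CM), Lemma \ref{lem_cm}(i) gives
\[
\sum_{v\notin\sC}\de(v)^2\le4\sum_vs_v^2=O_\p(N),
\]
while $\sum_{v\in\sC}\de(v)^2\ge cN$ whp. So $r_N$ is bounded away from zero in probability. Also $\E\sum_vd_v^2\1_{s_v\ge k}\le Ce^{-ck}\sum_vd_v^2$. By Lemma \ref{lem_cm}(ii), it follows that $\nu\{\Phi_v<\phi\}\to0$ in probability as $N\to\infty$ and then $\phi\to0$. In both models, the last claim of Theorem \ref{thm_local} now gives
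\[
\Gamma(K)\to0\quad\text{in probability, as $N\to\infty$ and then $K\to\infty$.}
\]

On a connected multigraph with at most $k$ edges, mean hitting times are at most $2k^2$. So are mean meeting times from any starting points, by \cite[Proposition 14.5]{AF14}. Thus whp $a_v(K)\le2s_v^2/K$ for all $v\notin\sC$ in (CM). Theorem \ref{thm_local} gives, whp,
\[
|r_N\Lambda-A_N(K)|\le2\Gamma(K)+C\varepsilon+\frac{2\sum_vd_v^2s_v^2}{K\sum_v\de(v)^2},
\]
where the last term is absent in (PA) and is $O_\p(1/K)$ in (CM). Proposition \ref{prop_average} therefore shows that $r_N\Lambda\to\alpha$. The second inequality of Theorem \ref{thm_local} bounds $\Lambda$ away from zero in probability, and so $\alpha>0$.

{\bf Case 2:} (HG). Here $r_N\to1$. Let $T=N^{\xi(1-\gamma)}$, with $\xi$ from Lemma \ref{lem_hg}. Since $1/\gamma<\xi<2$, the estimates \eqref{eq_hgrel} and \eqref{eq_hgscale} give $\trel\ll T\ll1/\pi_2$. So $\Lambda-a(T)\to0$ by Lemma \ref{lem_spectral}.

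Fix $\chi$. As $\E|U_\chi|$ is bounded, the Mecke formula transfers conclusions about the added point of Lemma \ref{lem_hg} to all vertices of $U_\chi$ at once. Lemmas \ref{lem_hg}(i) and \ref{lem_hub} give
\[
|a(K)-a_\partial(K)|\le\nu(\sC\setminus U_\chi)+o_\p(1).
\]
Lemmas \ref{lem_hg}(ii) and \ref{lem_return}(a), with $\de(h)\le CN^\gamma$, give whp
\begin{equation}\label{eq_hgreturn}
p_t(h,h)\le C(\chi)\,t^{-\kappa}\qquad\text{for all $h\in U_\chi$ and $1\le t\le T+2$.}
\end{equation}
Lemma \ref{lem_late}, with the second bound in \eqref{eq_trace}, then gives
\[
a(K)-a(T)\le2\nu(\sC\setminus U_\chi)+C(\chi)|U_\chi|K^{1-2\kappa}.
\]
Recall that $\kappa>\frac12$. Letting first $N\to\infty$, then $K\to\infty$ and then $\chi\to0$, we obtain $\Lambda\to\alpha_\partial$. By Lemma \ref{lem_hub}, the bound \eqref{eq_hgreturn} passes to $p_\partial$. So $p_\partial$ is square integrable and $\alpha_\partial>0$.

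{\bf Consensus.} In both cases we now have $\tmeet\sim T_N/(2\alpha)$, and whp $\tmeet\ge N^c\trel$. Every subsequence has a further subsequence along which $\sC$ almost surely satisfies the hypotheses of Proposition \ref{prop_kingman}. This proves all the statements for the voter model on $\sC$.

Whp every other component has at most $k=\log^CN$ edges. Meeting times there have exponential tails on the scale $2k^2$. Take a union bound over the pairs formed by a vertex and a fixed representative of its component. It shows that all these components coalesce in mean time $O(k^2\log N)=o(T_N)$, so they affect neither the limit laws nor the means.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_explicit}]
For (PA) use $\vol(G_N)=2m(N-1)$ and Lemma \ref{lem_urn}(iii). For (HG) use \eqref{eq_hgscale}.

For (NR), we have $\vol(G_N)\sim\beta N/(1-\gamma)^2$, and $q$ is the extinction probability of the branch. By local convergence and Lemma \ref{lem_cm}(i), $\vol(\sC)/\vol(G_N)$ converges to the probability that an edge of the local limit has an infinite tree on at least one side. This probability is $1-q^2$. If $\gamma<\frac12$, then
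\[
\langle\de^2\rangle\to\E D^2=\frac\beta{(1-\gamma)^2}+\frac{\beta^2}{(1-\gamma)^2(1-2\gamma)}.
\]
If $\gamma\ge\frac12$, then $\E|d_i^2-w_i^2|\le Cw_i^{3/2}$ and Lemma \ref{lem_erase} give
\[
\sum_v\de(v)^2\sim\sum_iw_i^2\sim\frac{\beta^2N^{2\gamma}}{(1-\gamma)^2}\sum_{i\le N}i^{-2\gamma}.
\]
Substituting into $T_N$ gives the three formulas.
\end{proof}

\appendix
\section{Appendix}

We first check that erasure removes few half-edges at every vertex.

\begin{lemma}\label{lem_erase}
In the erased (CM), the losses $x_v=d_v-\de(v)$ satisfy $\E x_v\le N^{-c}d_v$ for large $N$. Whp, $x_v\le C+N^{-c}d_v$ for all $v$.
\end{lemma}

\begin{proof}
Pair the half-edges of $v$ one at a time. Call a step \emph{wasted} if it leads to $v$ or to a neighbour already found. Then $x_v$ is at most twice the number of wasted steps.

By \eqref{eq_holder}, $d_v\le CN^{1/(1+\epsilon)}$. By \eqref{eq_holder} again, any $d_v+1$ vertices have volume at most $CN^{1-\epsilon^2/(1+\epsilon)^2}$. So the number of wasted steps is dominated by $Z\sim\operatorname{Bin}(d_v,N^{-2\kappa})$ for some $\kappa>0$, which gives the first claim. For $j=\lceil N^{-\kappa}d_v+2/\kappa\rceil$,
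\[
\p(Z\ge j)\le(ed_vN^{-2\kappa}/j)^j\le(eN^{-\kappa})^j=O(N^{-2}).
\]
A union bound gives the second claim.
\end{proof}

For (PA) we use the P\'olya urn representation of \cite[Theorem 2.1]{BBCS14}, proved for all $\delta>-m$ in \cite[Chapter 5]{Hof24}. Let $\psi_1=1$, and let $\psi_i\sim\operatorname{Beta}(m+\delta,(2i-3)m+(i-1)\delta)$ independently for $i\ge2$. Put $S_k=\prod_{i=k+1}^N(1-\psi_i)$. Given $\psi$, the edges are independent, and an edge sent by $n$ lands on $v<n$ with probability $\psi_vS_v/S_{n-1}$.

We have $\E(v\psi_v)^p\le C_p$. Also $\log(1-\psi_i)$ has mean $-(1-\gamma)/i+O(i^{-2})$ and variance $O(i^{-2})$. So the sequence $z_k=(1-\gamma)\log k+\sum_{i=2}^k\log(1-\psi_i)$ converges almost surely, and
\begin{equation}\label{eq_S}
S_k=(k/N)^{1-\gamma}e^{z_N-z_k}.
\end{equation}
The conditional mean in-degree of $v$ is therefore
\begin{equation}\label{eq_lambda}
\lambda_v=m\psi_vv^{1-\gamma}\sum_{k=v}^{N-1}k^{\gamma-1}e^{z_k-z_v}\le\Xi\,v\psi_v\,(N/v)^\gamma,
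\end{equation}
where $\Xi$ is almost surely finite and depends only on $\psi$.

\begin{lemma}\label{lem_urn}
In (PA) the following hold.
\begin{enumerate}
\item[(i)] If $1\le p<1/\gamma$, then $\sum_v\de(v)^p=O_\p(N)$.
\item[(ii)] If $\gamma\ge\frac12$, there is a sequence $\chi_N\to0$ such that $\mathcal H=\{v\le\chi_NN:\lambda_v\ge1/\chi_N\}$ satisfies
\[
\sum_v\big|\de(v)^2-\lambda_v^2\1_{v\in\mathcal H}\big|=o_\p\Big(\sum_{v\in\mathcal H}\lambda_v^2\Big).
\]
\item[(iii)] In probability, $\sum_v\de(v)^2\sim m(m+1)N\log N$ if $\gamma=\frac12$, and $\sum_v\de(v)^2\asymp N^{2\gamma}$ if $\gamma>\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\psi$, the in-degree of $v$ is a sum of independent Bernoulli variables. So $\E(\de(v)^p\mid\psi)\le C_p(1+\lambda_v^p)$, and (i) follows from \eqref{eq_lambda}.

If $\gamma\ge\frac12$ then $\E D^2=\infty$, so $\langle\de^2\rangle\to\infty$ in probability. Choose $\chi_N\to0$ so slowly that $\chi_N^2\langle\de^2\rangle\to\infty$ in probability. By \eqref{eq_lambda},
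\[
\sum_{v\notin\mathcal H}\big(\de(v)^2+\lambda_v^2\big)=O_\p(N/\chi_N^2)=o_\p\Big(\sum_v\de(v)^2\Big).
\]
For $v\in\mathcal H$ we have $\E(|\de(v)^2-\lambda_v^2|\mid\psi)\le C\lambda_v^{3/2}\le C\chi_N^{1/2}\lambda_v^2$. This proves (ii), and also shows that $\sum_v\de(v)^2\sim\sum_v\lambda_v^2$ in probability.

If $\gamma>\frac12$, then \eqref{eq_lambda} gives $\sum_v\lambda_v^2=O_\p(N^{2\gamma})$, and $\lambda_1/N^\gamma$ has a positive limit.

If $\gamma=\frac12$, then \eqref{eq_lambda} gives $\lambda_v\sim2m\psi_v\sqrt{vN}$ uniformly over $\log N\le v\le N/\log N$. The remaining vertices contribute $O_\p(N\log\log N)$ to $\sum_v\lambda_v^2$. The independent variables $4m^2v\psi_v^2$ have means asymptotic to $m(m+1)/v$ and summable variances. Hence $\sum_v\lambda_v^2\sim m(m+1)N\log N$, which completes (iii).
\end{proof}

\end{document}
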